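\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\tH}{\tilde{\mathbf{H}}}

\begin{document}

\title{On the Capacity Region of Uplink Cloud Radio Access Networks: A Gap Independent of the Network Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies how close compress-and-forward comes to the capacity of the Gaussian uplink cloud radio access network (C-RAN). In this network, $K$ users with $M$ antennas each reach a central processor through $L$ base-stations (BSs) with $N$ antennas each and fronthaul links of finite capacity. Zhou, Xu, Yu and Chen showed that Gaussian input and Gaussian quantization come within $NL+M$ bits per user of the capacity region. Ganguly, Hong and Kim reduced the dependence on $L$ to a logarithmic one. This paper removes the dependence: the gap is at most $M\log_2 e<1.45M$ bits per user, for all $K$, $L$, $N$, channel matrices, powers and individual fronthaul capacities. The benchmark is the true capacity region, in which the BSs know the codebooks and may process their observations arbitrarily. The proof is a new converse, which combines a transportation inequality at each BS with a chain of entropy power inequalities across the network. A new converse is necessary, because the cut-set bound is shown to exceed the capacity by about $\log L$ in some networks. Finally, the factor $M$ is shown to be necessary, and the best possible constant per antenna is shown to be strictly larger than one bit. Its exact value in $(1,\log_2 e]$ remains open.
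\end{abstract}

\section{Introduction}

In a cloud radio access network (C-RAN), the base-stations (BSs) act as relays for a central processor (CP), which they reach over digital fronthaul links. The standard uplink strategy is compress-and-forward. Each BS quantizes and bins what it receives, and the CP recovers the user messages from the bin indices. With Gaussian codebooks and Gaussian quantizers, the rates have closed forms, the quantizers can be found by convex optimization, and the BSs need no knowledge of the codebooks \cite{ZXYC}.

This paper considers the price of this simplicity in the multiple-input multiple-output (MIMO) model of \cite{ZXYC}, with $K$ users of $M$ antennas and $L$ BSs of $N$ antennas. Theorem~3 of \cite{ZXYC} bounds the loss by $NL+M$ bits per user. The bound of \cite{GHK} is much smaller for large networks, but it still tends to infinity with $L$. Since the purpose of a C-RAN is to pool many BSs, a basic question is whether the loss really grows with the network.

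First, we show that it does not. The loss is at most one nat, or $\log_2e$ bits, per transmit antenna of each user. No use of decode-and-forward, compute-and-forward or non-Gaussian signaling can gain more than this, however many BSs there are.

Second, we ask how tight this result is. The logarithmic growth in \cite{GHK} turns out to be a property of the cut-set bound, which no coding scheme can approach more closely. On the other hand, a loss proportional to $M$ is unavoidable, and our constant is within a factor $\log_2e$ of the best possible.

\subsection{Related Work}

The rate regions of compress-and-forward for this model go back to \cite{SSSK,SSPS}. Zhou, Xu, Yu and Chen \cite{ZXYC} proved that Gaussian quantization is optimal for joint decoding when the input is Gaussian. They also proved that generalized successive decoding matches joint decoding under a sum fronthaul constraint, and conjectured the same for individual constraints. Ghaddar and Wang \cite{GW} proved this conjecture. Estella Aguerri, Zaidi, Caire and Shamai \cite{EZCS} showed that compress-and-forward is optimal when the BSs are oblivious of the codebooks. That restriction is not made here. Even under it, Gaussian input can be suboptimal \cite{SSSK}.

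The constant-gap results for general relay networks \cite{ADT,LKEC} compare an achievable rate with the cut-set bound, and their gap is linear in the number of nodes. Coarser quantization gives a logarithmic gap for diamond and layered networks \cite{CO,KOE}. For uplink C-RAN, the best previous result known to us is due to Ganguly, Hong and Kim \cite{GHK}. Their gap is $\frac12\log(eL)$ per user and real dimension for single-antenna terminals, and they extend it to multiple antennas. A gap independent of the number of relays was obtained in \cite{ND} for a different model, the symmetric single-antenna diamond network whose second hop is a Gaussian multiple-access channel.

Converses that improve on the cut-set bound have been developed for the Gaussian relay channel. They use concentration and isoperimetry \cite{WO,WBO}, reverse hypercontractivity \cite{LO}, optimal transport \cite{BWO} and auxiliary random variables \cite{EGN}. Some have been carried over to the two-relay primitive diamond channel \cite{WOPS,GLL}. Our Lemma~\ref{lem:bs} belongs to this line of work, and its coupling follows the idea of Bai, Wu and \"Ozg\"ur \cite{BWO}. The lemma differs in giving a matrix bound that is linear in the conditional entropy of the relay message and holds for many auxiliary receivers at once. Our chaining of entropy power inequalities is modeled on Bergmans' converse for the broadcast channel \cite{Bergmans}. The construction of auxiliary channels from the optimality conditions of a Gaussian problem is inspired by \cite{WSS}.

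\subsection{Main Contributions}

\begin{itemize}
\item Gaussian input and Gaussian quantization achieve the capacity region of the uplink MIMO C-RAN to within $M\log_2e$ bits per user (Theorem~\ref{thm:main}). The same holds with generalized successive decoding. Successive decoding achieves the sum capacity to within $KM\log_2e$ bits (Corollary~\ref{cor:sd}).
\item The cut-set bound can exceed the capacity by any amount less than $\log_2\frac{L+1}{e}$ bits, already for one single-antenna user (Theorem~\ref{thm:cut}).
\item The gap of Gaussian compress-and-forward can approach $M$ bits for every $M$, and it can exceed one bit when $M=1$ (Theorem~\ref{thm:lower}).
\end{itemize}

\subsection{Paper Organization and Notation}

Section~\ref{sec:model} describes the model and the Gaussian rate region. Section~\ref{sec:main} establishes the constant gap, and Section~\ref{sec:tight} examines its tightness. Section~\ref{sec:concl} concludes. Longer proofs are in the appendices.

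Notation: From here on, logarithms are natural and rates are in nats per complex channel use. We write $|\cdot|$ for the determinant, $(\cdot)^\dagger$ for the Hermitian transpose, $[x]^+=\max\{x,0\}$, and $h_b$ for the binary entropy function. An empty determinant equals one. We set $\cK=\{1,\dots,K\}$ and $\cL=\{1,\dots,L\}$. Subscripts such as $\cT$, $>k$ and $<\ell$ denote the corresponding subcollections. A $\CN(\mb0,\mb\Phi)$ \emph{sequence} consists of $n$ independent vectors with that law, and it is \emph{standard} if $\mb\Phi=\mb I$. A matrix acts on a sequence symbol by symbol.

\section{Achievable Rate Regions for Uplink C-RAN}\label{sec:model}

\subsection{Channel Model}

User $k$ sends $\mb X_k\in\mathbb C^M$, and BS $\ell$ observes
\begin{equation}
\mb Y_\ell=\sum_{k=1}^K\mb H_{\ell,k}\mb X_k+\mb Z_\ell\in\mathbb C^N .
\end{equation}
The channel matrices are fixed and known. The Gaussian noises are independent across time and across BSs, with nonsingular covariances. After whitening at each BS, we may take $\mb Z_\ell\sim\CN(\mb0,\mb I)$.

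In a code of length $n$, user $k$ maps an independent uniform message with $\lceil e^{nR_k}\rceil$ values to a codeword, subject to $\frac1n\sum_i\mathbb E\|\mb X_{k,i}\|^2\le P_k$. BS $\ell$ sends the CP an arbitrary function $W_\ell$ of its received sequence, taking at most $e^{nC_\ell}$ values. The CP estimates all messages from $W_\cL$. The capacity region $\mathcal C$ is the closure of the set of rate tuples for which the average error probability can be made to vanish.

\subsection{Achievable Rates under Gaussian Input and Gaussian Quantization}

Fix input covariances $\mb K_k\succeq\mb0$ with $\Tr\mb K_k\le P_k$, and put $\tH_{\ell,k}=\mb H_{\ell,k}\mb K_k^{1/2}$. Let $\tH_{\ell,\cT}$ be the row of blocks $\tH_{\ell,k}$, $k\in\cT$, and let $\tH_\ell=\tH_{\ell,\cK}$. As in \cite{ZXYC}, a quantizer with noise covariance $\mb Q_\ell$ is described by $\mb B_\ell=(\mb I+\mb Q_\ell)^{-1}$. We allow all $\mb0\preceq\mb B_\ell\prec\mb I$ and define
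\begin{equation}\label{eq:f}
f(\cT,\cS)=\log\Big|\mb I+\sum_{\ell\in\cS^c}\tH_{\ell,\cT}^\dagger\mb B_\ell\tH_{\ell,\cT}\Big|+\sum_{\ell\in\cS}\log|\mb I-\mb B_\ell| .
\end{equation}

\begin{prop}[{\cite{SSPS}, \cite[Proposition 4]{ZXYC}}]
Let $\mathcal R^G$ be the set of nonnegative rate tuples for which there are $\{\mb K_k\}$ and $\{\mb B_\ell\}$ as above with
\begin{equation}\label{eq:JD}
\sum_{k\in\cT}R_k-\sum_{\ell\in\cS}C_\ell\le f(\cT,\cS),\qquad\forall\,\cT\subseteq\cK,\ \cS\subseteq\cL .
\end{equation}
Compress-and-forward with Gaussian input, Gaussian quantization and joint decoding achieves $\mathcal R^G$. In particular, $\mathcal R^G\subseteq\mathcal C$.
\end{prop}

We use the dual description of this region. Give user $k$ a weight $\mu_k\ge0$ and fronthaul link $\ell$ a weight $\nu_\ell\ge0$. Define
\begin{equation}
\cT(t)=\{k:\mu_k>t\},\qquad\cS(t)=\{\ell:\nu_\ell>t\},\qquad F(\mb B)=\int_0^\infty f(\cT(t),\cS(t))\,dt,
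\end{equation}
where $\mb B=\{\mb B_\ell\}$. The weights are called \emph{generic} if all $K+L$ of them are positive and distinct.

\begin{lemma}\label{lem:dual}
Fix $\{\mb K_k\}$. A point $(R_\cK,C_\cL)\in\mathbb R^{K+L}$ satisfies \eqref{eq:JD} for some $\mb B$ if and only if
\begin{equation}\label{eq:dual}
\sum_k\mu_kR_k-\sum_\ell\nu_\ell C_\ell\le\sup_{\mb B}F(\mb B)
\end{equation}
for all generic weights. In that case \eqref{eq:dual} holds for all nonnegative weights.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:dual}.
\end{IEEEproof}

\section{Approximate Optimality of Gaussian Input and Gaussian Quantization}\label{sec:main}

\subsection{A Gap Independent of the Network Size}

The following theorem is the main result of this paper.

\begin{thm}\label{thm:main}
For every uplink MIMO C-RAN and all fronthaul capacities $C_1,\dots,C_L$,
\[
(R_1,\dots,R_K)\in\mathcal C\quad\Longrightarrow\quad\big([R_1-M]^+,\dots,[R_K-M]^+\big)\in\mathcal R^G .
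\]
That is, the gap is at most $M$ nats, or $M\log_2e$ bits, per user.
\end{thm}

The proof is given in Section~\ref{sec:conv}. Each user can project its signal onto the span of the conjugated rows of its channel matrices without changing any output or increasing its power. Hence $M$ may be replaced by $\min\{M,NL\}$, and the gap is then smaller than $NL+M$ bits for all values of the parameters.

Since $\mathcal C$ contains the joint decoding region for every choice of inputs and quantizers, the theorem also bounds the cost of the Gaussian input assumption in \cite[Theorem~4]{ZXYC}. For single-antenna users, full power is optimal in \eqref{eq:f}. The convex program of \cite{ZXYC} over $\mb B$ therefore gives the weighted sum capacity to within $\sum_k\mu_k$ nats.

\begin{cor}\label{cor:sd}
With Gaussian input, Gaussian quantization and time-sharing, generalized successive decoding achieves the capacity region to within $M$ nats per user. Decoding all quantization codewords before the messages achieves the sum capacity to within $KM$ nats. Both statements hold under individual fronthaul constraints and under a sum constraint.
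\end{cor}
\begin{IEEEproof}
For fixed input and quantization distributions, time-sharing among interleaved decoding orders achieves the joint decoding region \cite[Theorem~1]{GW}. Time-sharing among orders that decode the quantization codewords first, with some BSs possibly switched off, achieves the joint decoding sum rate \cite[Theorem~2 and its proof]{ZXYC}. Combine these facts with Theorem~\ref{thm:main}. For a sum constraint, apply the result to each allocation of the fronthaul capacity.
\end{IEEEproof}

\subsection{A Converse for Weighted Rates}\label{sec:conv}

Theorem~\ref{thm:main} rests on an inequality that holds at every block length.

\begin{thm}\label{thm:conv}
Let $\mb X=(\mb X_1,\dots,\mb X_K)$ be a finite-valued input sequence of length $n$ with $\mathbb E\|\mb X_k\|^2\le nM$ for all $k$. Let $W_\ell$ be a finite-valued function of $\tH_\ell\mb X+\mb Z_\ell$, where the $\mb Z_\ell$ are standard Gaussian sequences, independent of each other and of $\mb X$. For all generic weights,
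\begin{equation}\label{eq:conv}
\int_0^\infty I\big(\mb X_{\cT(t)};W_{\cS(t)^c}\,\big|\,\mb X_{\cT(t)^c}\big)\,dt-\sum_\ell\nu_\ell H(W_\ell|\mb X)\le n\Big[\sup_{\mb B}F(\mb B)+M\sum_k\mu_k\Big].
\end{equation}
\end{thm}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Take a code of length $n$ and let $\mb K_k=\frac1n\sum_i\mathbb E[\mb X_{k,i}\mb X_{k,i}^\dagger]$. Every codeword symbol of user $k$ lies in the range of $\mb K_k$. Multiply it by the pseudo-inverse of $\mb K_k^{1/2}$, and from now on let $\mb X_k$ denote this normalized sequence. The hypotheses of Theorem~\ref{thm:conv} then hold.

The $W_\ell$ are conditionally independent given $\mb X$, so
\[
I(\mb X_\cT;W_\cS|W_{\cS^c},\mb X_{\cT^c})\le\sum_{\ell\in\cS}\big[nC_\ell-H(W_\ell|\mb X)\big].
\]
With Fano's inequality, this gives for all $\cT$ and $\cS$, including empty sets,
\[
n\sum_{k\in\cT}(R_k-\delta_n)-n\sum_{\ell\in\cS}C_\ell\le I(\mb X_\cT;W_{\cS^c}|\mb X_{\cT^c})-\sum_{\ell\in\cS}H(W_\ell|\mb X),
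\]
where $\delta_n\to0$ along a reliable sequence of codes. Put $\cT=\cT(t)$ and $\cS=\cS(t)$, integrate over $t$, and apply \eqref{eq:conv}. The point with rates $R_k-\delta_n-M$ then satisfies \eqref{eq:dual} for all generic weights. By Lemma~\ref{lem:dual}, it satisfies \eqref{eq:JD} for some $\mb B$.

The constraint with $\cT=\emptyset$ and $\cS=\{\ell\}$ gives $|\mb I-\mb B_\ell|\ge e^{-C_\ell}$. Thus $\{\mb K_k\}$ and $\mb B$ range over a compact set on which $f$ is continuous. Passing to subsequences, we find that the rates $R_k-M$ satisfy \eqref{eq:JD} for every point of $\mathcal C$. Finally, let $\cT_+=\{k\in\cT:R_k>M\}$. Since $f$ is nondecreasing in $\cT$,
\[
\sum_{k\in\cT}[R_k-M]^+-\sum_{\ell\in\cS}C_\ell\le f(\cT_+,\cS)\le f(\cT,\cS).
\]
\end{IEEEproof}

\subsection{Proof of the Converse}

It helps to regard $t$ as time. The message of BS $\ell$ arrives at time $\nu_\ell$, and the input of user $k$ is revealed at time $\mu_k$. We introduce an auxiliary observation of $\mb X$ whose noise decreases with time. The information in each message splits into a part about this observation and a remainder. Lemma~\ref{lem:chain} bounds the sum of the first parts. Lemma~\ref{lem:bs} charges each remainder to the term $\nu_\ell H(W_\ell|\mb X)$.

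\begin{lemma}\label{lem:bs}
Let $\mb S$ be a finite-valued sequence of $n$ vectors in $\mathbb C^N$, let $\mb Z$ be an independent standard Gaussian sequence, and let $W$ be a finite-valued function of $\mb S+\mb Z$. For every $\mb\Theta\succ\mb0$ there is a matrix $\mb D\succeq\mb0$ with
\begin{equation}\label{eq:trD}
\Tr\mb D\le\tfrac1nH(W|\mb S)+\Tr(\mb\Theta^{-1}-\mb I)+\log|\mb\Theta|
\end{equation}
and with the following property. If $\mb N$ is a $\CN(\mb0,\mb\Phi)$ sequence independent of $(\mb S,\mb Z)$ and $\mb\Xi=\mb\Theta^{1/2}\mb\Phi\mb\Theta^{1/2}\prec\mb I$, then
\begin{equation}\label{eq:bs}
H(W|\mb S+\mb N)-H(W|\mb S)\le n\Tr\big[\mb\Xi(\mb I-\mb\Xi)^{-1}\mb D\big].
\end{equation}
The matrix $\mb D$ does not depend on $\mb\Phi$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:bs}.
\end{IEEEproof}

We now construct the auxiliary observations. Relabel so that $\mu_1>\dots>\mu_K$ and $\nu_1<\dots<\nu_L$. Then $\cT(t)=\{1,\dots,m(t)\}$, where $m(t)$ is the number of $\mu_k$ exceeding $t$. For a given $\mb B$, let
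\begin{equation}
\mb\Omega(t)=\mb I+\sum_{\ell:\nu_\ell\le t}\tH_\ell^\dagger\mb B_\ell\tH_\ell ,
\end{equation}
and let $\mb\Omega_k(t)$ be its leading $kM\times kM$ submatrix. In this notation,
\begin{equation}\label{eq:F}
F(\mb B)=\int_0^\infty\log|\mb\Omega_{m(t)}(t)|\,dt+\sum_\ell\nu_\ell\log|\mb I-\mb B_\ell| .
\end{equation}
Let $\mb V(t)$ be the inverse of the upper triangular Cholesky factor of $\mb\Omega(t)$, so that $\mb\Omega(t)^{-1}=\mb V(t)\mb V(t)^\dagger$. Let $\mb V_j(t)$ be its $j$th block of $M$ columns, which vanishes below row $jM$. By triangularity,
\begin{equation}
\mb\Lambda(t)=\sum_{j\le m(t)}\mb V_j(t)\mb V_j(t)^\dagger
\end{equation}
equals $\mb\Omega_{m(t)}(t)^{-1}$ padded with zeros.

Let $t_0=0$, and let $t_1<\dots<t_{K+L}$ list the weights. All the functions above are constant on each interval $[t_i,t_{i+1})$. Fix $\epsilon>0$. Take a standard Gaussian sequence $\bs\xi$ in $\mathbb C^{KM}$ and $\CN(\mb0,\frac{t_{i+1}-t_i}{\mu_j}\mb I)$ sequences $\bs\zeta_{i,j}$ in $\mathbb C^M$, independent of each other and of $(\mb X,\mb Z_\cL)$. For a grid point $t$, define $\mb G_k(t)$ to be the first $kM$ coordinates of
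\begin{equation}\label{eq:G}
\mb X+\sqrt\epsilon\,\bs\xi+\sum_{j\le k}\ \sum_{i:\,t\le t_i<\mu_j}\mb V_j(t_i)\bs\zeta_{i,j}.
\end{equation}
For $k\le m(t)$, the pair $(\mb G_k(t),\mb X_{>k})$ is an observation of $\mb X$ in independent Gaussian noise of covariance
\begin{equation}\label{eq:Phi}
\mb\Phi_k(t)=\epsilon\mb\Pi_k+\sum_{j\le k}\frac1{\mu_j}\int_t^{\mu_j}\mb V_j(s)\mb V_j(s)^\dagger ds,
\end{equation}
where $\mb\Pi_k$ projects onto the first $kM$ coordinates. We let $\mb G_0$ be empty and $\mb\Phi_0=\mb0$.

\begin{lemma}\label{lem:chain}
Under the hypotheses of Theorem~\ref{thm:conv}, for every $\mb B$,
\begin{equation}\label{eq:chain}
\sum_\ell\int_{\nu_\ell}^\infty I\big(\mb G_{m(s)}(\nu_\ell);W_\ell\,\big|\,W_{<\ell},\mb X_{>m(s)}\big)\,ds\le n\int_0^\infty\Big[\log|\mb\Omega_{m(t)}(t)|+\Tr\mb\Lambda(t)\Big]dt+n\epsilon M\sum_k\mu_k .
\end{equation}
\end{lemma}
\begin{IEEEproof}
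See Appendix~\ref{app:chain}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:conv}]
\emph{Step 1: Choice of $\mb B$.} The first term of \eqref{eq:F} is bounded, and the second tends to $-\infty$ if an eigenvalue of some $\mb B_\ell$ tends to one. So $F$ has a maximizer $\mb B$, which we use in the construction above. Put
\[
\mb\Theta_\ell=\mb I-\mb B_\ell\succ\mb0,\qquad\mb P_\ell=\tH_\ell\Big(\int_{\nu_\ell}^\infty\mb\Lambda(t)\,dt\Big)\tH_\ell^\dagger .
\]
The gradient of $F$ in $\mb B_\ell$ is $\mb P_\ell-\nu_\ell\mb\Theta_\ell^{-1}$. All positive semidefinite directions are feasible at $\mb B_\ell$, and so is the direction $-\mb B_\ell$. Hence
\begin{equation}\label{eq:kkt}
\mb P_\ell\preceq\nu_\ell\mb\Theta_\ell^{-1},\qquad\Tr(\mb B_\ell\mb P_\ell)=\nu_\ell\Tr(\mb B_\ell\mb\Theta_\ell^{-1})=\nu_\ell\Tr(\mb\Theta_\ell^{-1}-\mb I).
\end{equation}

\emph{Step 2: Splitting the information.} By the chain rule, the integral in \eqref{eq:conv} equals
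\begin{equation}\label{eq:split0}
\sum_\ell\int_{\nu_\ell}^\infty I(\mb X_{\le m(s)};W_\ell|W_{<\ell},\mb X_{>m(s)})\,ds .
\end{equation}
Fix $\ell$ and $k\le m(\nu_\ell)$, and let $\mb S_\ell=\tH_\ell\mb X$. From $(\mb G_k(\nu_\ell),\mb X_{>k})$ one can form $\mb S_\ell+\mb N_{\ell,k}$, where $\mb N_{\ell,k}$ is a $\CN(\mb0,\tH_\ell\mb\Phi_k(\nu_\ell)\tH_\ell^\dagger)$ sequence independent of $(\mb X,\mb Z_\ell)$. Also $H(W_\ell|W_{<\ell},\mb X)=H(W_\ell|\mb X)=H(W_\ell|\mb S_\ell)$. Since conditioning reduces entropy,
\begin{equation}\label{eq:split}
I(\mb X_{\le k};W_\ell|W_{<\ell},\mb X_{>k})\le I(\mb G_k(\nu_\ell);W_\ell|W_{<\ell},\mb X_{>k})+\rho_{\ell,k},
\end{equation}
where $\rho_{\ell,k}=H(W_\ell|\mb S_\ell+\mb N_{\ell,k})-H(W_\ell|\mb S_\ell)$. Note that $\rho_{\ell,0}=0$.

\emph{Step 3: The remainders.} For $j\le m(\nu_\ell)$, let
\[
\mb J_j=\mb\Theta_\ell^{1/2}\tH_\ell\Big(\int_{\nu_\ell}^{\mu_j}\mb V_j(s)\mb V_j(s)^\dagger ds\Big)\tH_\ell^\dagger\mb\Theta_\ell^{1/2}.
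\]
By \eqref{eq:kkt}, $\sum_j\mb J_j=\mb\Theta_\ell^{1/2}\mb P_\ell\mb\Theta_\ell^{1/2}\preceq\nu_\ell\mb I$. Apply Lemma~\ref{lem:bs} to BS $\ell$ with $\mb\Theta=\mb\Theta_\ell$, and call the resulting matrix $\mb D_\ell$. It depends on neither $k$ nor $\epsilon$. By \eqref{eq:Phi}, as $\epsilon\to0$ the matrix $\mb\Xi$ associated with $\mb N_{\ell,k}$ tends to
\[
\mb\Xi_k=\sum_{j\le k}\frac{\mb J_j}{\mu_j}\preceq\frac{\nu_\ell}{\mu_k}\mb I\prec\mb I .
\]
Write $\mb\Xi_k=\mb E\mb\Delta^{-1}\mb E^\dagger$ with $\mb E=[\mb J_1^{1/2}\cdots\mb J_k^{1/2}]$ and $\mb\Delta=\mathrm{diag}(\mu_1\mb I,\dots,\mu_k\mb I)$. Since $\mb E\mb E^\dagger\preceq\nu_\ell\mb I$, we also have $\mb E^\dagger\mb E\preceq\nu_\ell\mb I$. The matrix inversion lemma gives
\[
\mb\Xi_k(\mb I-\mb\Xi_k)^{-1}=\mb E(\mb\Delta-\mb E^\dagger\mb E)^{-1}\mb E^\dagger\preceq\mb E(\mb\Delta-\nu_\ell\mb I)^{-1}\mb E^\dagger=\sum_{j\le k}\frac{\mb J_j}{\mu_j-\nu_\ell}.
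\]
Put $k=m(s)$ and integrate over $s\ge\nu_\ell$. The $j$th term is present on an interval of length $\mu_j-\nu_\ell$, so the integral is at most $\sum_j\mb J_j\preceq\nu_\ell\mb I$. By \eqref{eq:bs}, \eqref{eq:trD} and \eqref{eq:kkt},
\begin{equation}\label{eq:rem}
\limsup_{\epsilon\to0}\int_{\nu_\ell}^\infty\rho_{\ell,m(s)}\,ds\le n\nu_\ell\Tr\mb D_\ell\le\nu_\ell H(W_\ell|\mb X)+n\Tr(\mb B_\ell\mb P_\ell)+n\nu_\ell\log|\mb I-\mb B_\ell| .
\end{equation}

\emph{Step 4: Summation.} Insert \eqref{eq:split} into \eqref{eq:split0}, use \eqref{eq:chain} and \eqref{eq:rem}, and let $\epsilon\to0$. In view of \eqref{eq:F}, the left side of \eqref{eq:conv} is at most $n$ times
\[
F(\mb B)+\int_0^\infty\Tr\mb\Lambda(t)\,dt+\sum_\ell\Tr(\mb B_\ell\mb P_\ell)=F(\mb B)+\int_0^\infty\Tr\big[\mb\Lambda(t)\mb\Omega(t)\big]dt .
\]
Finally, $\Tr[\mb\Lambda(t)\mb\Omega(t)]=Mm(t)$ and $\int_0^\infty m(t)\,dt=\sum_k\mu_k$.
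\end{IEEEproof}

\section{Tightness of the Gap}\label{sec:tight}

All networks in this section have one user. We write $R^G$ for the largest rate in $\mathcal R^G$.

\subsection{Looseness of the Cut-Set Bound}

For $M=N=1$, unit power and power gains $g_\ell$, the cut-set bound is
\[
\min_{\cS\subseteq\cL}\Big\{\sum_{\ell\in\cS}C_\ell+\log\Big(1+\sum_{\ell\in\cS^c}g_\ell\Big)\Big\}.
\]
By \cite[Theorem~1]{GHK}, it exceeds the capacity by at most $\log L+1$. The next theorem shows that this is tight up to an additive constant.

\begin{thm}\label{thm:cut}
For every $L$ and every $\delta>0$, there is a network with $K=M=N=1$ and $L$ BSs whose cut-set bound exceeds its capacity by at least $\log(L+1)-1-\delta$.
\end{thm}
\begin{IEEEproof}
Take $g\ge2$, $g_\ell=g^\ell$ and $C_\ell=\log g$. If $j$ is the largest index in $\cS^c$, with $j=0$ when $\cS^c=\emptyset$, then the cut has value at least $(L-j)\log g+j\log g$. So the cut-set bound is at least $L\log g$.

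Now let $R$ satisfy \eqref{eq:JD} with scalar quantizer parameters $b_\ell$, and set $b_0=1$. Use $\cS=\{j+1,\dots,L\}$ and, for $j\ge1$, the bound $1+\sum_{\ell=1}^{j-1}g^\ell\le2g^{j-1}$. This gives
\[
e^Rg^{-L}\le b_j\prod_{\ell>j}(1-b_\ell)+\frac2g,\qquad j=0,\dots,L .
\]
The first terms on the right sum to one over $j$. Hence $R^G\le L\log g-\log(L+1)+\log(1+2(L+1)/g)$. By Theorem~\ref{thm:main}, the capacity is at most $R^G+1$. Take $g$ large.
\end{IEEEproof}

\subsection{Lower Bounds on the Gap}

Let $c^*$ be the smallest constant for which Theorem~\ref{thm:main} holds in all networks with $c^*M$ in place of $M$. A network with one BS suggests that $c^*=\log2$, that is, one bit. This guess is false.

\begin{thm}\label{thm:lower}
(a) For every $M$ and every $\delta>0$, there is a network with $K=L=1$ and $N=M$ whose capacity exceeds $R^G$ by at least $M\log2-\delta$.

(b) There is a network with $K=M=N=1$ whose capacity exceeds $R^G$ by more than $\log2$.

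Consequently, $\log2<c^*\le1$.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:lower}.
\end{IEEEproof}

In part (b), a large number of weak BSs try to decode a codeword whose rate is slightly above their channel capacity. Each succeeds only when its noise is unusually favorable, but a few of them do succeed, and the others send almost nothing. In these examples, changing only the quantizers would not help, by \cite[Theorem~4]{ZXYC}.

\section{Conclusion}\label{sec:concl}

This paper determines the capacity region of the Gaussian uplink MIMO C-RAN to within $\log_2e$ bits per transmit antenna of each user. The gap does not depend on the number of users, the number of BSs or the number of receive antennas. It is attained by Gaussian input, Gaussian quantization and generalized successive decoding, although the cut-set bound may lie about $\log L$ above the capacity. We have not determined the best constant per antenna, which is larger than one bit and at most $\log_2e$ bits.

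\appendices

\section{The Dual Description of the Gaussian Region}\label{app:dual}

This appendix proves Lemma~\ref{lem:dual}. Let $\mathcal Q$ be the set of points of $\mathbb R^{K+L}$ that satisfy \eqref{eq:JD} for some $\mb B$. It is convex because $f$ is concave in $\mb B$. It is closed because $|\mb I-\mb B_\ell|\ge e^{-C_\ell}$ confines $\mb B$ to a compact set when the $C_\ell$ are bounded.

Fix $\mb B$. Let $\mb X$, $\mb Z_\ell$ and $\mb Z'_\ell$ be independent standard Gaussian vectors, and let
\[
\hat{\mb Y}_\ell=\mb B_\ell^{1/2}(\tH_\ell\mb X+\mb Z_\ell)+(\mb I-\mb B_\ell)^{1/2}\mb Z'_\ell .
\]
The first term of \eqref{eq:f} is $I(\mb X_\cT;\hat{\mb Y}_{\cS^c}|\mb X_{\cT^c})$. Thus $f(\cT,\cS)$ equals $h(\mb X_{\cT^c},\hat{\mb Y}_{\cS^c})$ plus a modular function. It is therefore submodular on the disjoint union of $\cK$ and $\cL$, and $f(\emptyset,\emptyset)=0$.

Edmonds' greedy theorem \cite{Edmonds} states that, for such an $f$ and $w\ge0$, the maximum of $w\cdot x$ subject to $\sum_{i\in A}x_i\le f(A)$ for all $A$ is $\int_0^\infty f(\{i:w_i>t\})\,dt$. Take $x=(R_\cK,-C_\cL)$ and $w=(\mu,\nu)$, and then optimize over $\mb B$. The support function of $\mathcal Q$ in these coordinates is $\varphi(w)=\sup_{\mb B}F(\mb B)<\infty$ for $w\ge0$. It is infinite for all other $w$, because any coordinate of $x$ may be decreased. By the separation theorem, $\mathcal Q$ is described by \eqref{eq:dual} for all $w\ge0$.

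Generic weights suffice. If $w\ge0$ and $w'$ is generic, then $w+\delta w'$ is generic for all small $\delta>0$, and $\varphi(w+\delta w')\le\varphi(w)+\delta\varphi(w')$. Letting $\delta\to0$ gives \eqref{eq:dual} at $w$.

\section{A Transportation Bound for One Base-Station}\label{app:bs}

This appendix proves Lemma~\ref{lem:bs}. We use Talagrand's inequality \cite{Talagrand} in complex form: if $\gamma$ is the standard complex Gaussian law and $D(P\|\gamma)<\infty$, then $P$ and $\gamma$ have a coupling whose mean squared distance is at most $D(P\|\gamma)$.

\emph{Step 1: The matrix $\mb D$.} Put $\mb Z'=\mb\Theta^{-1/2}\mb Z$ and $r=H(W|\mb S)$. Since $W$ is a function of $(\mb S,\mb Z)$, we have $h(\mb Z|\mb S,W)=h(\mb Z)-r$. The divergence from $\gamma$ of the conditional law of $\mb Z'$ given $(\mb S,W)$ therefore has mean
\begin{equation}\label{eq:div}
nN\log\pi+\mathbb E\|\mb Z'\|^2-h(\mb Z'|\mb S,W)=r+n\Tr(\mb\Theta^{-1}-\mb I)+n\log|\mb\Theta| .
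\end{equation}
Apply Talagrand's inequality for each of the finitely many values of $(\mb S,W)$. We obtain a standard Gaussian sequence $\mb Z^\circ$, independent of $(\mb S,W)$, for which $\mathbb E\|\mb Z'-\mb Z^\circ\|^2$ is at most \eqref{eq:div}.

Let $\mb\Gamma=\frac1n\sum_i\mathbb E[\mb Z'_i\mb Z_i^{\circ\dagger}]$. We may assume that $\mb\Gamma$ is Hermitian. Indeed, multiplying $\mb Z^\circ$ by the unitary factor in the polar decomposition of $\mb\Gamma$ makes $\mb\Gamma$ positive semidefinite. This keeps $\mb Z^\circ$ standard and independent of $(\mb S,W)$. It does not decrease $\mathrm{Re}\Tr\mb\Gamma$, so it does not increase the distance. Define
\[
\mb D=\frac1n\sum_i\mathbb E\big[(\mb Z'_i-\mb Z^\circ_i)(\mb Z'_i-\mb Z^\circ_i)^\dagger\big]=\mb\Theta^{-1}+\mb I-2\mb\Gamma .
\]
Then $\mb D\succeq\mb0$ and \eqref{eq:trD} holds.

\emph{Step 2: Coupling the noises.} The left side of \eqref{eq:bs} depends only on the law of $(\mb S,W,\mb N)$. We may therefore use any $\CN(\mb0,\mb\Phi)$ sequence $\mb N$ that is independent of $(\mb S,W)$, even if it depends on $\mb Z$. With a fresh standard Gaussian sequence $\bs\xi'$, take
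\[
\mb N=\mb\Theta^{-1/2}\big[\mb\Xi\mb Z^\circ+(\mb\Xi-\mb\Xi^2)^{1/2}\bs\xi'\big].
\]
Its covariance is $\mb\Phi$. By data processing, and by diagonalizing $\mb\Xi$,
\[
I(\mb Z;\mb N|\mb S,W)\le I(\mb Z^\circ;\mb N)=-n\log|\mb I-\mb\Xi| .
\]
Let $\mb Y=\mb S+\mb Z$ and $\mb G=\mb S+\mb N$. Since $W$ is a function of $\mb Y$, we have $H(W|\mb G)=h(\mb Y|\mb G)-h(\mb Y|\mb G,W)$. Moreover,
\begin{align*}
h(\mb Y|\mb G,W)&\ge h(\mb Z|\mb N,\mb S,W)\ge h(\mb Z)-r+n\log|\mb I-\mb\Xi|,\\
h(\mb Y|\mb G)&\le h(\mb Z-\mb N)\le h(\mb Z)+n\log|\mb\Sigma|,
\end{align*}
where $\mb\Sigma$ is the time-averaged second moment matrix of $\mb Z-\mb N$. In particular $\mb\Sigma\succ\mb0$, and
\begin{equation}\label{eq:HWG}
H(W|\mb G)-r\le n\log|\mb\Sigma|-n\log|\mb I-\mb\Xi| .
\end{equation}

\emph{Step 3: A determinant bound.} We have $\frac1n\sum_i\mathbb E[\mb N_i\mb Z_i^\dagger]=\mb\Theta^{-1/2}\mb\Xi\mb\Gamma\mb\Theta^{1/2}$. So $\mb\Sigma$ is the Hermitian part of
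\[
\mb A=\mb I+\mb\Phi-2\mb\Theta^{-1/2}\mb\Xi\mb\Gamma\mb\Theta^{1/2}=\mb\Theta^{-1/2}(\mb I-\mb\Xi+\mb\Xi\mb D)\mb\Theta^{1/2}.
\]
Write $\mb A=\mb\Sigma^{1/2}(\mb I+\mb T)\mb\Sigma^{1/2}$ with $\mb T$ skew-Hermitian. Every eigenvalue of $\mb I+\mb T$ has modulus at least one, so $|\mb\Sigma|$ is at most the modulus of $|\mb A|$. (This is the Ostrowski--Taussky inequality.) The matrices $\mb\Xi(\mb I-\mb\Xi)^{-1}$ and $\mb D$ are positive semidefinite, so their product has nonnegative eigenvalues. Hence
\[
\log|\mb\Sigma|-\log|\mb I-\mb\Xi|\le\log\big|\mb I+\mb\Xi(\mb I-\mb\Xi)^{-1}\mb D\big|\le\Tr\big[\mb\Xi(\mb I-\mb\Xi)^{-1}\mb D\big].
\]
Together with \eqref{eq:HWG}, this proves \eqref{eq:bs}.

\section{A Chain of Entropy Power Inequalities}\label{app:chain}

This appendix proves Lemma~\ref{lem:chain}. We use the entropy power inequality in Lieb's form \cite{DCT}: for independent $\mb A,\bs\zeta\in\mathbb C^d$ and $0\le\lambda\le1$,
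\begin{equation}\label{eq:epi}
h(\mb A+\bs\zeta)\ge(1-\lambda)h(\mb A)+\lambda h(\bs\zeta)+d\,h_b(\lambda).
\end{equation}
By averaging, it also holds conditionally on a variable $O$ if $\bs\zeta$ is independent of $(\mb A,O)$. All differential entropies below are finite, because $\epsilon>0$ and all second moments are finite.

For a grid point $t$ and a collection $U$ of BS messages, define
\[
E_k(t|U)=h(\mb G_k(t)|U,\mb X_{>k}),\qquad\Psi(t|U)=\int_t^\infty E_{m(s)}(t|U)\,ds,
\]
with $E_0=0$. The $\ell$th term on the left of \eqref{eq:chain} equals $\Psi(\nu_\ell|W_{<\ell})-\Psi(\nu_\ell|W_{\le\ell})$, and $\Psi$ vanishes at the last grid point. By telescoping, the left side of \eqref{eq:chain} equals
\begin{equation}\label{eq:tele}
\Psi(0|\emptyset)-\sum_{i=0}^{K+L-1}\big[\Psi(t_i|U_i)-\Psi(t_{i+1}|U_i)\big],\qquad U_i=W_{\cS(t_i)^c}.
\end{equation}

\emph{Step 1: The initial value.} For $\mb G\in\mathbb C^d$ we have $h(\mb G)\le d\log\pi+\mathbb E\|\mb G\|^2$. Thus $E_k(0|\emptyset)\le n[kM\log(\pi e)+\Tr\mb\Phi_k(0)]$. The $j$th summand of \eqref{eq:Phi} is present in $\mb\Phi_{m(s)}(0)$ exactly when $s<\mu_j$. Integrating over $s$ gives
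\begin{equation}\label{eq:init}
\Psi(0|\emptyset)\le n\big(\log(\pi e)+\epsilon\big)M\sum_k\mu_k+n\int_0^\infty\Tr\mb\Lambda(t)\,dt .
\end{equation}

\emph{Step 2: One interval.} Fix $i$ and write $t=t_i$, $t'=t_{i+1}$, $q=t'-t$, $m=m(t)$, $U=U_i$ and $\bs\zeta_j=\bs\zeta_{i,j}$. If $m=0$, the corresponding term of \eqref{eq:tele} is zero, so assume $m\ge1$. Let $\bar{\mb V}$ be the leading $mM\times mM$ submatrix of $\mb V(t)$, with block columns $\bar{\mb V}_j$. For $0\le k\le m$, put
\[
\mb G^{(k)}=\mb G_m(t')+\sum_{j\le k}\bar{\mb V}_j\bs\zeta_j,\qquad\eta_k=h(\mb G^{(k)}|U,\mb X_{>m}).
\]
By \eqref{eq:G} and triangularity, $\mb G^{(k)}$ is a function of $\mb G_k(t)$, of $\mb X_{k+1},\dots,\mb X_m$, and of further noise. This further noise consists of the last coordinates of $\bs\xi$ and of variables $\bs\zeta_{i',j}$ with $j>k$, so it is independent of $(\mb G_k(t),\bs\zeta_{\le k},\mb X,U)$. Also, $\bs\zeta_{\le k}$ is independent of $(\mb X,U)$. Data processing gives
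\begin{align*}
\eta_k-\eta_0&=I(\bs\zeta_{\le k};\mb G^{(k)}|U,\mb X_{>m})\\
&\le I(\bs\zeta_{\le k};\mb G_k(t)|U,\mb X_{>k})=E_k(t|U)-E_k(t'|U).
\end{align*}
Since $\eta_0=E_m(t'|U)$, it follows that
\begin{align}
\Psi(t|U)-\Psi(t'|U)&=q\eta_0+\int_t^\infty\big[E_{m(s)}(t|U)-E_{m(s)}(t'|U)\big]ds\nonumber\\
&\ge q\eta_0+\sum_{k\le m}a_k(\eta_k-\eta_{k-1}),\label{eq:drop}
\end{align}
where $a_k=\mu_k-t$. Also let $a'_k=\mu_k-t'\ge0$.

Change coordinates to $(\mb A_1,\dots,\mb A_m)=\bar{\mb V}^{-1}\mb G_m(t')$. In these coordinates, passing from $\mb G^{(k-1)}$ to $\mb G^{(k)}$ adds $\bs\zeta_k$ to the $k$th block and changes nothing else. With
\[
O_k=\big((\mb A_j+\bs\zeta_j)_{j<k},\ \mb A_{k+1},\dots,\mb A_m,\ U,\ \mb X_{>m}\big),
\]
we have $\eta_k-\eta_{k-1}=h(\mb A_k+\bs\zeta_k|O_k)-h(\mb A_k|O_k)$. Apply \eqref{eq:epi} with $\lambda=q/a_k$ and $h(\bs\zeta_k)=nM\log(\pi eq/\mu_k)$, and multiply by $a_k$:
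\begin{equation}\label{eq:step}
a_k(\eta_k-\eta_{k-1})+q\,h(\mb A_k|O_k)\ge nM\Big[q\log\frac{\pi e}{\mu_k}+a_k\log a_k-a'_k\log a'_k\Big].
\end{equation}
Dropping the conditioning on $(\mb A_j+\bs\zeta_j)_{j<k}$ and using the chain rule,
\[
\sum_{k\le m}h(\mb A_k|O_k)\le h(\mb A_1,\dots,\mb A_m|U,\mb X_{>m})=\eta_0+n\log|\mb\Omega_m(t)| .
\]
Combining this with \eqref{eq:drop} and \eqref{eq:step} gives
\[
\Psi(t|U)-\Psi(t'|U)\ge nM\sum_{k\le m}\Big[q\log\frac{\pi e}{\mu_k}+a_k\log a_k-a'_k\log a'_k\Big]-nq\log|\mb\Omega_m(t)| .
\]

\emph{Step 3: Summation.} For each user $k$, the brackets sum over the intervals in $[0,\mu_k]$ to $\mu_k\log(\pi e/\mu_k)+\mu_k\log\mu_k=\mu_k\log(\pi e)$. So the sum in \eqref{eq:tele} is at least
\[
nM\log(\pi e)\sum_k\mu_k-n\int_0^\infty\log|\mb\Omega_{m(t)}(t)|\,dt .
\]
Subtracting this from \eqref{eq:init} proves \eqref{eq:chain}.

\section{Lower Bounds on the Gap}\label{app:lower}

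This appendix proves Theorem~\ref{thm:lower}.

\subsection{One Base-Station}

Let $\mb H=\sqrt g\,\mb I$, $P=M$ and $C=M\log(1+g)$. The capacity is $C$, because the BS can decode the message and forward it. Adding the constraints \eqref{eq:JD} for $\cS=\emptyset$ and $\cS=\{1\}$ gives
\[
2R\le C+\log\big|\mb I-\mb B+g\,\mb E\mb K\mb E\big|,\qquad\mb E=(\mb B-\mb B^2)^{1/2}.
\]
Since $\mb E^2\preceq\mb I/4$, the matrix in the determinant has trace at most $M(1+g/4)$. By the arithmetic--geometric mean inequality, $C-R^G\ge\frac M2\log\frac{1+g}{1+g/4}$. This tends to $M\log2$ as $g\to\infty$, which proves part (a).

\subsection{Many Base-Stations}

Let $q>0$ be small and let the power be one. The network has $L_0$ weak BSs with power gain $g=10/q$, and one strong BS, indexed by $L=L_0+1$, with power gain $g_L=q^{-3}$. We compare the values of
\[
J=R-\big(\tfrac12-q\big)\sum_{\ell\le L_0}C_\ell-\tfrac12C_L .
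\]
The $O(q^2)$ terms below do not depend on $L_0$ or on the block length.

\emph{Step 1: The Gaussian region.} Let $\beta=\sum_{\ell\le L_0}b_\ell$. By Lemma~\ref{lem:dual} and $\log(1-b)\le-b$, every point satisfying \eqref{eq:JD} has
\[
J\le\sup_{\beta,\,b_L}\Big\{q\log(1+g\beta)-\big(\tfrac12-q\big)\beta+\tfrac12\log\big[(1+g\beta+g_Lb_L)(1-b_L)\big]\Big\}.
\]
The last term is at most $\frac12\log(1+g\beta+g_L/4)\le\frac12\log(g_L/4)+2(1+g\beta)/g_L$. For $\nu>0$ we have $q\log(1+g\beta)-\nu\beta\le q\log(gq/\nu)-q+\nu/g$. Taking $\nu=\frac12-q-20q^2$ gives
\begin{equation}\label{eq:JG}
J\le\tfrac12\log g_L-\log2+q(\log20-0.95)+O(q^2).
\end{equation}

\emph{Step 2: An inner code.} Put
\[
v=\frac g{20}=\frac1{2q},\qquad\kappa=\frac q4,\qquad e_0=\kappa^2v=\frac q{32},\qquad v'=(1-\kappa)^2v+1,\qquad\theta_0=\frac{v'}{19v+v'} .
\]
Let $\theta=\theta_0e^{q^2/2}$, and choose the rates
\[
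R'=-\log\theta_0-e_0-q^2=\log20-1.45625\,q+O(q^2),\qquad R''=\log(g_L/20).
\]
Draw $\lceil e^{nR'}\rceil$ centers $\mb u$ independently and uniformly from the sphere $\|\mb u\|^2=19n/20$ in $\mathbb C^n$. For each center, draw $\lceil e^{nR''}\rceil$ satellites $\mb w$ independently and uniformly from the sphere $\|\mb w\|^2=n/20$ in $\mb u^\perp$. The input is $\mb X=\mb u+\mb w$ for a uniformly chosen pair, so $\|\mb X\|^2=n$. Almost surely, distinct pairs give distinct inputs.

Say that $\mb u$ \emph{passes} at level $\theta$ for an observation $\mb y$ if the squared norm of the projection of $\mb y$ onto $\mb u^\perp$ is at most $\theta\|\mb y\|^2$. A uniformly distributed center that is independent of $\mb y$ passes with probability $\theta^{n-1}$. Each weak BS outputs the smallest index of a center that passes at level $\theta$, or an erasure if there is none.

By unitary invariance, the true center passes with a probability $\varepsilon_n$ that is the same for all codewords. Shift the mean of the noise by $-\kappa\sqrt g\,\mb w$, which costs divergence $ne_0$. Under the shifted law, the squared norms of the components of $\mb y$ along $\mb u$ and orthogonal to $\mb u$, divided by $n$, converge in probability to $19v$ and $v'$. Since $\theta>\theta_0$, the true center then passes with probability tending to one. Data processing for divergence gives
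\[
\log(1/\varepsilon_n)\le ne_0+o(n).
\]
Take $L_0=\lceil6/\varepsilon_n\rceil$, so that $6\le L_0\varepsilon_n\le7$. Let $p$ be the probability, for a given codebook, that some false center passes at a given weak BS. The mean of $L_0p$ over codebooks is at most $L_0e^{nR'}\theta^{n-1}\le e^{-nq^2/2+o(n)}$.

The strong BS outputs an estimate of the pair $(\mb u,\mb w)$. It first applies the same kind of test to the centers, and then to the satellites within $\mb u^\perp$. For small $q$,
\[
R'<\log\frac{1+g_L}{1+g_L/20},\qquad R''<\log(1+g_L/20),
\]
so the two levels can be chosen to make its average error probability vanish. By Markov's inequality, we can fix codebooks for which this error probability vanishes and $L_0p$ is exponentially small in $n$.

\emph{Step 3: Information quantities.} Denote the outputs by $W_\ell$. By Fano's inequality,
\[
I(\mb X;W_\cL)\ge n(R'+R'')-o(n),\qquad H(W_L|\mb X)=o(n).
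\]
The weak outputs identify the center except with probability at most $(1-\varepsilon_n)^{L_0}+L_0p\le e^{-6}+o(1)$. Hence
\[
I(\mb X;W_{\le L_0})\ge(1-e^{-6})nR'-o(n).
\]
When no false center passes, a weak output is determined by $\mb X$ and by whether the true center passes. Therefore
\[
H(W_{\le L_0}|\mb X)\le L_0\big[h_b(\varepsilon_n)+h_b(p)+p\log(e^{nR'}+2)\big]\le7ne_0+o(n).
\]
Here we used $h_b(x)\le x(1+\log(1/x))$, $\log L_0=O(n)$, and the exponential decay of $L_0p$.

\emph{Step 4: An outer code.} Fix $n$ and treat $n$ channel uses as one symbol. Use a random outer code over the inner codewords, and let the BSs convey their outputs by Slepian--Wolf coding. This is the successive decoding scheme of \cite[Proposition~2]{ZXYC} with $W_\ell$ as the quantized signal. With arbitrarily small slack, it achieves
\[
nR=I(\mb X;W_\cL),\qquad nC_\ell=H(W_\ell|W_{<\ell}),\quad\ell\in\cL .
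\]
For this point, conditional independence of the outputs given $\mb X$ yields
\[
nJ=\tfrac12I(\mb X;W_\cL)+q\,I(\mb X;W_{\le L_0})-\big(\tfrac12-q\big)H(W_{\le L_0}|\mb X)-\tfrac12H(W_L|\mb X).
\]
By Step 3, as $n\to\infty$,
\begin{align*}
J&\ge\tfrac12(R'+R'')+q(1-e^{-6})R'-\tfrac72e_0-o(1)\\
&=\tfrac12\log g_L+q\big[(1-e^{-6})\log20-0.8375\big]+O(q^2)-o(1).
\end{align*}
This exceeds the right side of \eqref{eq:JG} by at least
\[
\log2+q\,(0.1125-e^{-6}\log20)+O(q^2)-o(1),
\]
and $0.1125-e^{-6}\log20>0.1$. Choose $q$ small, then $n$ large, and then the slack small. At the resulting fronthaul capacities, an achievable rate exceeds $R^G$ by more than $\log2$. This proves part (b).

\end{document}
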